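\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\BVpc}{BV_{\textnormal{pc}}}

\title[Chirality transitions in the $S^1$ to $S^2$ limit: a short proof]{Chirality transitions in the helical XY-model:\\ a short proof in the $S^1$ to $S^2$ limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a frustrated spin chain at distance $\delta_n$ from the Landau--Lifschitz point, with spins confined to $k_n$ great circles of $\Sf^2$. Cicalese, Reggiani and Solombrino proved that, if $k_n\ll\delta_n^{-1/4}$, the rescaled energies $\Gamma$-converge to $8/3$ times the number of jumps of the chirality. We give a short and self-contained proof of their theorem, compactness included, for arbitrary families of circles. It rests on one observation: the whole path of the chirality lies in $k_n$ cylinders whose radii have a vanishing sum. The result for the square lattice is obtained as a consequence.
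\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A spin system is frustrated when its interactions cannot all be minimized at once (see \cite{Diep}). A basic example is a chain of unit vectors $u^i$ with ferromagnetic coupling between first neighbors and antiferromagnetic coupling between second neighbors. Such chains are the horizontal slices of the helical XY model. On a lattice of spacing $\lambda_n$, close to the transition between ferromagnetic and helical order, their renormalized energy is
\[
H_n^{sl}(u)=\frac{\lambda_n}{2}\sum_i\big|u^{i-1}-2(1-\delta_n)u^i+u^{i+1}\big|^2,\qquad \delta_n\to0^+.
\]
The ground states turn at constant speed along a great circle. The axis and the speed of the rotation are recorded by the chirality $z^i=u^i\times u^{i+1}/\sqrt{2\delta_n}$.

Suppose that $\lambda_n\ll\sqrt{\delta_n}$, and measure energies in units of $\sqrt2\lambda_n\delta_n^{3/2}$. For spins in $\Sf^1$, Cicalese and Solombrino \cite{CiSol} showed that a reversal of the chirality costs $8/3$. For spins in $\Sf^2$, Cicalese, Ruf and Solombrino \cite{CiRuSol} found that the axis can drift at no cost, and that a positive cost returns if the spins are confined to a fixed finite family of great circles. Cicalese, Reggiani and Solombrino \cite{CiReSo} then allowed the number $k_n$ of circles to diverge. Their main theorem states that every transition still costs $8/3$ as long as $k_n\delta_n^{1/4}\to0$, even if the admissible axes fill a connected set in the limit. The difficulty is that the spin may move to another circle at each step, so that $z^i$ need not be parallel to any admissible axis.

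The proof in \cite[Sections 4 and 5]{CiReSo} controls the direction of the chirality through three estimates. Two of them bound its distance from the axes, by induction on the components of the spins, and the third discards the stretches between repeated visits to an axis. The lower bound is then deduced from a general theory of discrete phase field functionals with co-domain constraints, together with a priori bounds from \cite{CiSol,CiRuSol}.

The purpose of this paper is to give a direct proof. A telescopic sum shows that, when the spin returns to a circle, the distance of the chirality from the axis of that circle is at most its oscillation in the meantime, with no error term (Lemma \ref{lem:return}). It follows that the path of the chirality is covered by $k_n$ cylinders around the axes, with radii adding up to $O(k_n\delta_n^{1/4})$. Since the path is connected, it can turn only near the origin (Proposition \ref{prop:rigid}). Compactness and the lower bound are then obtained together, by counting the passages near the origin. For the upper bound we sample a continuous curve and apply the Cauchy--Schwarz inequality once. We need neither a uniform bound on $z$ nor a $\Gamma$-convergence theorem for phase field energies, and no result of \cite{CiReSo,CiRuSol,CiSol} is used.

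Several ideas come from earlier work. The pigeonhole principle on blocks of about $k_n$ spins, the observation that a return to a circle brings the chirality close to its axis, and the comparison with a piecewise constant function all appear in \cite{CiReSo}. What we add is the exact form of the return estimate and the covering argument that it permits. Identity \eqref{eq:MM} is a variant of the computation in \cite[Proposition 3.1]{CiRuSol}, and the cost of a passage near the origin is bounded by the classical argument of Modica and Mortola \cite{MM}. The optimal transition, in which the spin comes to rest where two circles meet, is that of \cite{CiRuSol}. The formula by which we discretize it is familiar from trigonometric integrators \cite[Chapter XIII]{HLW}. The regime $k_n\sim\delta_n^{-1/4}$ is the subject of a separate result, \cite[Theorem 3.4]{CiReSo}, and is not treated here.

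\section{Notation and Preliminaries}

We write $(a,b)$ for the scalar product in $\R^3$ and set $I:=[0,1]$. For $Q\subset\R^3$, the class $\BVpc(I,Q)$ consists of the $Q$-valued functions that are constant on each interval of a finite partition of $I$. The set of jump points of such a function $z$ in $(0,1)$ is denoted by $S(z)$.

Let $\lambda_n,\delta_n$ be positive vanishing sequences. For each $n$ fix $k_n\ge1$ arbitrary points $q_1,\dots,q_{k_n}\in\Sf^2$, which may depend on $n$, and set
\[
Q_n:=\{\pm q_1,\dots,\pm q_{k_n}\},\qquad M_n:=\bigcup_{l=1}^{k_n}\big(\Sf^2\cap q_l^\perp\big).
\]
As in \cite{CiReSo}, $\overline Q$ is the Kuratowski limit of $Q_n$ (which always exists along a subsequence). Thus all cluster points of sequences $a^n\in Q_n$ lie in $\overline Q$, and each point of $\overline Q$ is the limit of such a sequence. We often drop the index $n$, and abbreviate
\[
N:=\lfloor 1/\lambda\rfloor,\qquad h:=\sqrt{2\delta},\qquad \e:=\lambda/h,\qquad \theta:=\arccos(1-\delta).
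\]
Note that $\theta/h\to1$. The letter $C$ stands for constants that are independent of $n$ and may change from line to line.

The set $C_n(I;M_n)$ of admissible configurations consists of the chains $u^0,\dots,u^N\in M_n$ satisfying
\begin{equation}\label{eq:bc}
(u^0,u^1)=(u^{N-1},u^N).
\end{equation}
The rescaled energy of a chain is
\begin{equation}\label{eq:F}
F_n(u):=\frac{H_n^{sl}(u)}{\sqrt2\lambda\delta^{3/2}}=\frac1{h^3}\sum_{i=1}^{N-1}|g^i|^2,\qquad g^i:=u^{i-1}-(2-h^2)u^i+u^{i+1},
\end{equation}
and its chirality is
\[
z^i:=\frac{u^i\times u^{i+1}}{h}\quad(0\le i<N),\qquad z^N:=z^{N-1}.
\]
We denote by $T_n(u)\in L^1(I;\R^3)$ the function equal to $z^i$ on $I\cap[\lambda i,\lambda(i+1))$. We also use the piecewise affine interpolant $\tilde z$ with $\tilde z(\lambda i)=z^i$, defined on $I_n:=[0,\lambda(N-1)]$. Finally, for $z\in L^1(I;\R^3)$ we set
\[
H_n^{sl,k_n}(z):=\inf\{H_n^{sl}(u)\colon u\in C_n(I;M_n),\ T_n(u)=z\},\qquad\inf\emptyset:=+\infty.
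\]

\begin{rem}\label{rem:sign}
For every $a\in Q_n$, a chain in $\Sf^2\cap a^\perp$ that turns about $a$ by the angle $\theta$ at each step has zero energy and chirality $(\sin\theta/h)\,a$. Both orientations of each axis therefore occur. The signs $\pm$ are not displayed in the definition of the axes in \cite{CiReSo}, but the statements there have to be read with this convention.
\end{rem}

\section{Main results}

Throughout the paper we assume that
\begin{equation}\label{eq:regime}
\lambda_n/\sqrt{\delta_n}\to0\qquad\text{and}\qquad k_n\delta_n^{1/4}\to0,
\end{equation}
that is, $\e\to0$ and $k\sqrt h\to0$. The following two statements are \cite[Proposition 3.1 and Theorem 3.2]{CiReSo}.

\begin{prop}\label{prop:cpt}
If $H_n^{sl,k_n}(z_n)\le C\lambda_n\delta_n^{3/2}$, then a subsequence of $z_n$ converges in $L^1(I;\R^3)$ to some $z\in\BVpc(I,\overline Q)$.
\end{prop}

\begin{thm}\label{thm:main}
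In the strong topology of $L^1(I;\R^3)$,
\[
\Gamma\text{-}\lim_{n\to\infty}\frac{H_n^{sl,k_n}}{\sqrt2\lambda_n\delta_n^{3/2}}(z)=
\begin{cases}
\frac83\,\#S(z)&\text{if }z\in\BVpc(I,\overline Q),\\
+\infty&\text{otherwise.}
\end{cases}
\]
\end{thm}

Both are proved in Section \ref{sec:proof}, by means of the geometric estimate of Section \ref{sec:geom}. Section \ref{sec:2d} deduces the corresponding result on the square lattice.

\section{Chirality paths with co-domain constraints}\label{sec:geom}

In this section $n$ is fixed. We begin with a discrete form of Rolle's theorem.

\begin{lem}\label{lem:return}
Let $a<b$, and let $u^a,\dots,u^b\in\Sf^2$ satisfy $(u^j,u^a)>0$ for all $j$. If $u^a$ and $u^b$ are both orthogonal to $q\in\Sf^2$, then
\[
\dist(z^a,\spn(q))\le\max_{a\le j<b}|z^j-z^a|.
\]
\end{lem}

\begin{proof}
After a rotation, $u^a=(1,0,0)$ and $q=(0,0,1)$. Since $z^a\perp u^a$, the distance in question is $|z^a_2|$. By the definition of $z^j$,
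\[
\sum_{j=a}^{b-1}\frac{h\,z_2^j}{u_1^j\,u_1^{j+1}}
=\sum_{j=a}^{b-1}\left(\frac{u_3^j}{u_1^j}-\frac{u_3^{j+1}}{u_1^{j+1}}\right)
=\frac{u_3^a}{u_1^a}-\frac{u_3^b}{u_1^b}=0.
\]
The denominators are positive, so $z_2^jz_2^a\le0$ for some $j$. For this index $|z_2^a|\le|z_2^j-z_2^a|$.
\end{proof}

The next proposition says that the chirality can change its direction appreciably only where its modulus is small. We set
\[
D:=\sum_{i=1}^{N-1}|z^i-z^{i-1}|^2.
\]

\begin{prop}\label{prop:rigid}
Let $N>k$, and let $u^0,\dots,u^N\in M_n$ satisfy $k|u^{i+1}-u^i|\le1$ for all $i$. If $|\tilde z|\ge\eta>0$ on an interval $A\subset I_n$, then there exists $q\in Q_n$ such that
\[
\left|\frac{\tilde z}{|\tilde z|}-q\right|\le\frac{24\,k\sqrt D}{\eta}\qquad\text{on }A.
\]
\end{prop}

\begin{proof}
\textbf{Step 1:} (Covering by cylinders) The polygonal path $\tilde z$ has $N-1\ge k$ segments. Cut it into consecutive arcs $\gamma$, each made of at least $k$ and at most $2k$ segments. By the Cauchy--Schwarz inequality, their lengths $L_\gamma$ satisfy $\sum_\gamma L_\gamma^2\le2kD$.

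Among the indices of the first $k+1$ vertices of $\gamma$ there are two, $a<b$, such that $u^a$ and $u^b$ are orthogonal to the same $q_l$. Choose one such $l$ and call it the label of $\gamma$. For $a\le j\le b$ we have $|u^j-u^a|\le1$, hence $(u^j,u^a)>0$, and Lemma \ref{lem:return} gives $\dist(z^a,\spn(q_l))\le L_\gamma$. Therefore the whole arc $\gamma$ lies within distance $2L_\gamma$ of $\spn(q_l)$.

Let $r_l$ be the largest value of $2L_\gamma$ among the arcs with label $l$, with $r_l:=0$ if there are none. The path $\tilde z$ lies in the union of the $k$ closed solid cylinders with axes $\spn(q_l)$ and radii $r_l$. Since each arc has only one label,
\[
\sum_{l=1}^kr_l\le\Big(k\sum_{l=1}^kr_l^2\Big)^{1/2}\le\Big(4k\sum_\gamma L_\gamma^2\Big)^{1/2}\le k\sqrt{8D}.
\]

\noindent\textbf{Step 2:} (Connectedness) A unit vector at distance $d$ from $\spn(q_l)$ is within $\sqrt2\,d$ of $q_l$ or of $-q_l$. Hence the connected set $E:=\{\tilde z(x)/|\tilde z(x)|\colon x\in A\}$ is covered by the $2k$ closed balls with centers $\pm q_l$ and radii $\sqrt2\,r_l/\eta$. These radii add up to at most $r:=8k\sqrt D/\eta$. The orthogonal projection of $E$ onto any line is an interval covered by intervals of total length at most $2r$, so $E$ has diameter at most $2r$. Thus $E$ lies within $3r$ of the center of any of these balls that meets it.
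\end{proof}

\section{Chirality transitions in the regime $k_n\ll\delta_n^{-1/4}$}\label{sec:proof}

We first express the energy in terms of the chirality.

\begin{lem}\label{lem:MM}
Let $u=u_n\in C_n(I;M_n)$ satisfy $F_n(u)\le C$. Then there is a step function $\sigma$ on $I_n$ such that
\begin{equation}\label{eq:MM}
F_n(u)=\int_{I_n}\Big(\e|\tilde z'|^2+\frac1\e(1-\sigma)^2\Big)\,dx,\qquad\big|\sigma-|\tilde z|^2\big|\le Ch^{1/4}.
\end{equation}
Moreover,
\begin{equation}\label{eq:crude}
D\le Ch,\qquad h|z^i|\le|u^{i+1}-u^i|\le Ch^{3/4}\quad(0\le i<N).
\end{equation}
\end{lem}

\begin{proof}
Put $s^i:=|u^{i+1}-u^i|^2/h^2$ and $\sigma^i:=(s^{i-1}+s^i)/2$. Since $(u^i,u^{i+1})=1-h^2s^i/2$, we have
\[
u^i\times g^i=h(z^i-z^{i-1}),\qquad(u^i,g^i)=h^2(1-\sigma^i),\qquad|z^i|^2=s^i-\tfrac14(hs^i)^2.
\]
As $|g^i|^2=|u^i\times g^i|^2+(u^i,g^i)^2$, formula \eqref{eq:F} becomes
\[
F_n(u)=\frac Dh+h\sum_{i=1}^{N-1}(1-\sigma^i)^2.
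\]
This is the identity in \eqref{eq:MM}, with $\sigma:=\sigma^i$ on the cell between $\lambda(i-1)$ and $\lambda i$. It gives $D\le Ch$ and $\sigma^i\le Ch^{-1/2}$, hence $s^i\le Ch^{-1/2}$, which proves \eqref{eq:crude}. On the same cell, for $j\in\{i-1,i\}$, we have $|z^j-\tilde z|\le\sqrt D$ and therefore
\[
\big|s^j-|\tilde z|^2\big|\le\tfrac14(hs^j)^2+|z^j-\tilde z|\,|z^j+\tilde z|\le Ch+Ch^{1/2}h^{-1/4}.
\]
Averaging over the two values of $j$ completes the proof.
\end{proof}

Compactness and the lower bound both follow from the next approximation result.

\begin{prop}\label{prop:approx}
Let $u_n\in C_n(I;M_n)$ satisfy $F_n(u_n)\le C$, and set $\eta=\eta_n:=(k\sqrt h+h^{1/4}+\sqrt\e)^{1/2}\to0$. For $n$ large there exists $\hat z_n\in\BVpc(I,Q_n)$ such that
\begin{equation}\label{eq:approx}
\|T_n(u_n)-\hat z_n\|_{L^1(I)}\le C\eta,\qquad F_n(u_n)\ge\Big(\frac83-C\eta\Big)\#S(\hat z_n).
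\end{equation}
\end{prop}

\begin{proof}
Let $\rho:=|\tilde z|$ and $G:=\{x\in I_n\colon\rho(x)\ge1-\eta\}$. By \eqref{eq:MM},
\begin{equation}\label{eq:rho}
\int_{I_n}|1-\rho|\,dx\le\int_{I_n}|1-\rho^2|\,dx\le C(\sqrt\e+h^{1/4})\le C\eta^2,\qquad\text{hence}\qquad|I_n\setminus G|\le C\eta.
\end{equation}
For $n$ large, $G$ is a nonempty compact subset of the relatively open set $\{\rho>\eta\}\subset I_n$. It therefore meets finitely many connected components $A_0,\dots,A_m$ of that set, which we list from left to right.

Proposition \ref{prop:rigid} applies for $n$ large, because $k\lambda=kh\e\to0$ and $k|u^{i+1}-u^i|\le Ckh^{3/4}\to0$. It provides $a_0,\dots,a_m\in Q_n$ such that
\[
|\tilde z-a_j|\le|1-\rho|+\frac{Ck\sqrt h}{\eta}\le|1-\rho|+C\eta\qquad\text{on }A_j.
\]
Let $\hat z_n\in\BVpc(I,Q_n)$ be equal to $a_j$ on $A_j$ for each $j$ and have at most $m$ jumps. On $G$ the last estimate holds, while on $I_n\setminus G$ we have $|\tilde z-\hat z_n|\le2$. Thus $\|\tilde z-\hat z_n\|_{L^1(I_n)}\le C\eta$ by \eqref{eq:rho}. By \eqref{eq:crude}, $|T_n(u_n)-\tilde z|\le C\sqrt h$ on $I_n$, and the integral of $|T_n(u_n)-\hat z_n|$ over $I\setminus I_n$ is at most $C\lambda h^{-1/4}\le C\e$. This proves the first inequality in \eqref{eq:approx}.

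For the second one, choose $y_j\in A_j\cap G$. On each of the $m$ intervals $[y_{j-1},y_j]$, the function $\rho$ is at least $1-\eta$ at the endpoints and at most $\eta$ somewhere in between. The integrand in \eqref{eq:MM} is at least $2|1-\sigma||\tilde z'|\ge2(1-\rho^2-C\eta^2)^+|\rho'|$. Hence each of these intervals contributes to $F_n(u_n)$ at least
\[
4\int_\eta^{1-\eta}(1-t^2-C\eta^2)\,dt\ge\frac83-C\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cpt}]
Choose $u_n\in C_n(I;M_n)$ with $T_n(u_n)=z_n$ for which $F_n(u_n)$ is within $1/n$ of the infimum, and let $\hat z_n$ be given by Proposition \ref{prop:approx}. The numbers $\#S(\hat z_n)$ are bounded. Along a subsequence they equal a constant $m$, and the $m$ jump points and the $m+1$ successive values of $\hat z_n$ converge. Then $\hat z_n$, and with it $z_n$, converges in $L^1$ to a function $z\in\BVpc(I,\overline Q)$ with at most $m$ jumps. We record that, by \eqref{eq:approx}, along this subsequence
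\begin{equation}\label{eq:liminf}
\frac83\,\#S(z)\le\frac83\,m\le\liminf_{n\to\infty}\frac{H_n^{sl,k_n}(z_n)}{\sqrt2\lambda_n\delta_n^{3/2}}.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Lower bound.} Let $z_n\to z$ in $L^1$. We may assume that the lower limit of the rescaled energies is finite, and pass to a subsequence along which it is a limit. The conclusion then follows from Proposition \ref{prop:cpt} and \eqref{eq:liminf}.

\medskip
\noindent\textbf{Upper bound.} Let $z\in\BVpc(I,\overline Q)$ have jump points $x_1<\dots<x_m$. Set $x_0:=0$ and $x_{m+1}:=1$, let $a_j$ be the value of $z$ on $(x_j,x_{j+1})$, and choose $a_j^n\in Q_n$ with $a_j^n\to a_j$. If $m=0$, Remark \ref{rem:sign} gives a recovery sequence, so we assume $m\ge1$.

\smallskip
\noindent\textbf{Step 1:} (Sampling) We claim that, if $U\in W^{2,\infty}(\R;\Sf^2)$ and $u^i:=U(i\theta)$, then
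\begin{equation}\label{eq:sample}
F_n(u)\le\frac{\theta^3}{h^3}\int_\R|U''+U|^2\,dt.
\end{equation}
Indeed, since $2-h^2=2\cos\theta$, integration by parts on $(-\theta,0)$ and on $(0,\theta)$ gives
\[
g^i=\int_{-\theta}^{\theta}\sin(\theta-|t|)\,(U''+U)(i\theta+t)\,dt.
\]
The kernel lies between $0$ and $\theta-|t|$, and the latter function has integral $\theta^2$. By the Cauchy--Schwarz inequality,
\[
|g^i|^2\le\theta^2\int_\R(\theta-|t-i\theta|)^+\,|U''+U|^2\,dt.
\]
Since $\sum_{i\in\Z}(\theta-|t-i\theta|)^+=\theta$, summing over $i$ proves \eqref{eq:sample}.

\smallskip
\noindent\textbf{Step 2:} (The curve) Fix $R>0$, let $f(t):=\min\{\tanh t/\tanh R,\,1\}$ for $t\ge0$, and put $\ell:=\theta/\lambda\to+\infty$. For $1\le j\le m$ choose $p_j\in\Sf^2$ orthogonal to both $a_{j-1}^n$ and $a_j^n$. Set $t_1:=\ell x_1$. For $j=1,\dots,m-1$ in turn, choose $t_{j+1}\in[\ell x_{j+1},\ell x_{j+1}+2\pi)$ so that the rotation about $a_j^n$ by the angle
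\begin{equation}\label{eq:angle}
t_{j+1}-t_j-2\int_0^R(1-f)\,dt
\end{equation}
takes $p_j$ to $p_{j+1}$. This is possible because both points are orthogonal to $a_j^n$. Define
\[
v(t):=f\Big(\min_{1\le j\le m}|t-t_j|\Big).
\]
For $n$ large we have $t_{j+1}-t_j>2R$, so that \eqref{eq:angle} equals $\int_{t_j}^{t_{j+1}}v\,dt$. With $t_0:=-\infty$ and $t_{m+1}:=+\infty$, let $U\colon\R\to\Sf^2$ be the continuous solution of
\[
U(t_1)=p_1,\qquad U'=v\,a_j^n\times U\quad\text{on }(t_j,t_{j+1}),\quad j=0,\dots,m.
\]
By construction $U(t_j)=p_j$ for $1\le j\le m$. Hence $U\perp a_j^n$ on $(t_j,t_{j+1})$, and $U$ takes values in $M_n$. Since $v$ is Lipschitz and vanishes at $t_1,\dots,t_m$, we have $U\in W^{2,\infty}$. Almost everywhere on $(t_j,t_{j+1})$,
\[
U''+U=v'\,a_j^n\times U+(1-v^2)U,
\]
and the vectors $a_j^n\times U$ and $U$ are orthonormal. On $(0,R)$ we have $f'=\coth R\,\cosh^{-2}t$ and $0\le1-f^2\le\cosh^{-2}t$. As $\int_0^\infty\cosh^{-4}t\,dt=2/3$, it follows that
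\begin{equation}\label{eq:cost}
\int_\R|U''+U|^2\,dt=2m\int_0^R\big((f')^2+(1-f^2)^2\big)\,dt\le\frac43(1+\coth^2R)\,m.
\end{equation}

\smallskip
\noindent\textbf{Step 3:} (Conclusion) Let $u_n^i:=U(i\theta)$ for $0\le i\le N$. Since $|U'|\le1$, the chirality satisfies $|z_n^i|\le\theta/h$. Suppose that $i<N$ and that $\lambda i\in[x_j,x_{j+1}]$ is at distance more than $(R+2\pi+\theta)/\ell$ from $S(z)$. Then $[i\theta,(i+1)\theta]\subset(t_j+R,t_{j+1}-R)$, where $v=1$, and so
\[
(u_n^i,u_n^{i+1})=\cos\theta,\qquad z_n^i=\frac{\sin\theta}{h}\,a_j^n.
\]
For $n$ large this applies to $i=0$ and $i=N-1$, so \eqref{eq:bc} holds and $u_n\in C_n(I;M_n)$. It also shows, by bounded convergence, that $T_n(u_n)\to z$ in $L^1$. By \eqref{eq:sample} and \eqref{eq:cost}, the $\Gamma$-upper limit at $z$ is at most $\frac43(1+\coth^2R)\,m$. Letting $R\to+\infty$ gives $\frac83m$.
\end{proof}

\section{Chirality transitions on the square lattice}\label{sec:2d}

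We finally deduce \cite[Theorem 3.3]{CiReSo}, whose proof is referred there to the arguments of \cite[Section 4]{CiRuSol}. A configuration on $\Omega:=I\times I$ is an array $(u^{i,j})_{0\le i,j\le N}$ whose rows $u^{\cdot,j}$ belong to $C_n(I;M_n)$. Its chirality is $T_n(u)(x,y):=T_n(u^{\cdot,\lfloor y/\lambda\rfloor})(x)$. With vertical coupling $J_{2,n}$, its renormalized energy divided by $\sqrt2\lambda\delta^{3/2}$ is
\[
\mathcal F_n(u):=\lambda\sum_{j=0}^NF_n(u^{\cdot,j})+\frac{J_{2,n}\lambda}{h^3}\sum_{i=0}^N\sum_{j=0}^{N-1}|u^{i,j+1}-u^{i,j}|^2.
\]

\begin{thm}
Assume \eqref{eq:regime} and $J_{2,n}\lambda_n/\sqrt{\delta_n}\ge c>0$. Then the functionals $z\mapsto\inf\{\mathcal F_n(u)\colon T_n(u)=z\}$ $\Gamma$-converge in $L^1(\Omega;\R^3)$. If $z(x,y)=\bar z(x)$ for some $\bar z\in\BVpc(I,\overline Q)$, the limit is $\frac83\#S(\bar z)$, that is, $8/3$ times the length of the jump set of $z$. Otherwise it is $+\infty$.
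\end{thm}

\begin{proof}
For the upper bound, repeat a one-dimensional recovery sequence in every row and note that $\lambda(N+1)\to1$.

For the lower bound, let $z_n=T_n(u_n)\to z$, and assume, as we may, that $\mathcal F_n(u_n)$ has a finite limit. Let $\bar u_n$ be a row of least energy, so that $F_n(\bar u_n)\le\mathcal F_n(u_n)$. By Proposition \ref{prop:cpt} and Theorem \ref{thm:main}, along a subsequence $\bar z_n:=T_n(\bar u_n)\to\bar z\in\BVpc(I,\overline Q)$ and $\frac83\#S(\bar z)\le\lim_n\mathcal F_n(u_n)$. It remains to show that $z(x,y)=\bar z(x)$.

Set $w^{i,j}:=u_n^{i,j}-\bar u_n^i$. Let $\partial$ be the forward difference in $i$, and write $\|\cdot\|^2:=\lambda^2\sum_{i,j}|\cdot|^2$. The double sum in $\mathcal F_n(u_n)$ is at most $Ch^2$, so the Cauchy--Schwarz inequality along columns gives $\|w\|\le Ch$. In each row $\partial^2u^{i-1}=g^i-h^2u^i$, so $\|\partial^2w\|\le C\sqrt{\lambda h^3}+Ch^2\le Ch^2$. Let $K:=\lceil h^{-1/2}\rceil$. For $i\le N-K$ we have
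\[
K\,\partial w^{i,j}=w^{i+K,j}-w^{i,j}-\sum_{l=0}^{K-2}(K-1-l)\,\partial^2w^{i+l,j}.
\]
Hence the norm of $\partial w$ over these indices is at most $2\|w\|/K+K\|\partial^2w\|\le Ch^{3/2}$. Now
\[
h(z_n-\bar z_n)=u_n\times\partial w+w\times\partial\bar u_n,
\]
and $|\partial\bar u_n|\le Ch^{3/4}$ by \eqref{eq:crude}. Thus the $L^2$ norm of $z_n-\bar z_n$ on $[0,\lambda(N-K)]\times I$ is at most $C\sqrt h$. Since $\lambda K\to0$, the two sequences have the same limit.
\end{proof}

\end{document}
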